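\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dt}{\widetilde{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\SL}{\mathrm{SL}_{2}}
\newcommand{\CH}{\mathrm{CH}_{0}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Zero-cycles over cusps]{Zero-cycles over the cusps of locally symmetric varieties}
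\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider toroidal compactifications of arbitrary irreducible arithmetic quotients of a Hermitian symmetric domain of rank at least two. When $0$-dimensional cusps exist, we prove that the points over them are rationally equivalent at every level if and only if the domain is of tube type. Over cusps of any dimension, we prove that the torsion points of the boundary abelian varieties lying over one Hecke orbit have the same integral Chow class. For orthogonal modular varieties, and for Siegel modular varieties of genus at most six, it follows that all points of all torsion sections in the boundary are rationally equivalent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

By the theorem of Manin \cite{Manin} and Drinfeld \cite{Dr}, all cusps of a congruence modular curve have the same class in its rational Picard group. Ma found two analogues in higher dimension. The first \cite{Ma1} compares the cusps as cycles on the Baily-Borel compactification. The second \cite{Ma2} says that the points of a toroidal compactification over the $0$-dimensional cusps have the same class in the \emph{integral} Chow group. It covers five series: the Siegel, Hilbert and orthogonal modular varieties, and those attached to certain forms of $\mathrm{U}(n,n)$ and $\mathrm{SO}^{*}(4n)$ over $\Q$. Bruinier, Rosu and Zemel \cite{BRZ} used the resulting class to complete the generating series of special $0$-cycles.

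The proof in \cite{Ma2} joins the cusps by modular curves found case by case, and it is left open there whether this can be done for general Shimura varieties. In this paper we determine the exact range of validity of Ma's theorem in higher rank, and we extend it to cusps of positive dimension.

We work with the following data.
\begin{itemize}
\item $G$ is a simply connected, almost $\Q$-simple, $\Q$-isotropic algebraic group whose symmetric space $\D$ is a Hermitian symmetric domain of rank $\geq 2$.
\item $\Gamma<\mathrm{Aut}(\D)$ is any group commensurable with the image of $G(\Z)$, and $Y=\D/\Gamma$.
\item $X$ is a projective toroidal compactification of $Y$, and $\pi\colon X\to X^{bb}$ is the morphism to the Baily-Borel compactification.
\end{itemize}
By Margulis' arithmeticity theorem, every irreducible noncompact quotient of finite volume of a Hermitian symmetric domain of rank $\geq 2$ occurs as $Y$. The domain $\D$ may be reducible. It is of \emph{tube type} if all its factors are.

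\begin{theorem}\label{main}
Suppose that $X^{bb}$ has a $0$-dimensional cusp.
\begin{enumerate}
\item If $\D$ is of tube type, then $[P]=[Q]$ in $\CH(X)$ for all points $P,Q\in X$ lying over $0$-dimensional cusps.
\item If $\D$ is not of tube type, there is a finite-index subgroup $\Gamma_0<\Gamma$ with the following property. Let $X'$ be a smooth projective toroidal compactification for a finite-index subgroup of $\Gamma_0$, and let $p$ be any of the $0$-dimensional cusps. Then the subgroup of $\CH(X')$ generated by the points over $p$ is not supported on any curve in $X'$. In particular, these points are not all rationally equivalent.
\end{enumerate}
\end{theorem}

Part (1) contains the main theorem of \cite{Ma2}. It also covers the exceptional domain of type $E_7$, the Hilbert-Siegel modular varieties, and all other forms of tube type over totally real fields and division algebras. Part (2) shows that no other group of higher rank can be added. In rank one, Ma observed that the theorem fails for Picard modular varieties because of the Albanese map. Here the Albanese variety is zero, and the obstruction comes from holomorphic forms of higher degree.

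Part (1) is a special case of a statement valid for every $G$ and every cusp. A fiber of $\pi$ is a quotient of a bundle of toric varieties over an abelian variety. We call a boundary point \emph{split} if it lies over a torsion point of this abelian variety (Definition \ref{def: split}). In the Siegel case, this means that the associated semi-abelian variety is isogenous to the product of a torus and an abelian variety.

\begin{theorem}\label{thm: Hecke}
Let $z$ be a point of a rational boundary component of $\D$, of any dimension, and let $g\in G(\Q)$. If $P$ and $Q$ are split points of $X$ over $z$ and $gz$ respectively, then $[P]=[Q]$ in $\CH(X)$.
\end{theorem}

The $0$-dimensional rational boundary components, when they exist, form one $G(\Q)$-orbit. Hence the split points over them define a single class $c_X\in\CH(X)$, whether or not $\D$ is of tube type. This class is shared by many points over the larger cusps.

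\begin{theorem}\label{thm: constant}
\begin{enumerate}
\item All split points over the cusps of dimension $\leq 1$ have the same class in $\CH(X)$.
\item Let $G=\mathrm{Sp}_{2g}$ with $g\geq 2$. A split point has class $c_X$ if all simple factors of its abelian part have dimension $\leq 5$.
\item If there is a $0$-dimensional cusp, the boundary points of class $c_X$ are dense in $X-Y$ for the classical topology.
\end{enumerate}
\end{theorem}

Thus \emph{all} split points have class $c_X$ for orthogonal modular varieties of signature $(2,n)$ with $n\geq 3$, and for Siegel modular varieties of genus $2\leq g\leq 6$, at any level. We expect all split points to be rationally equivalent for every $G$, but we do not prove this (see Remark \ref{rmk: open}).

The proof of Theorem \ref{thm: Hecke} takes three ingredients from \cite{Ma2}: rational curves in the toric fibers, the Manin-Drinfeld theorem on embedded modular curves, and the removal of torsion by the theorems of Roitman and Margulis. We construct the modular curves uniformly from pairs of opposite parabolic subgroups. Such curves identify two opposite boundary components point by point, and the main observation is that these identifications generate the action of $G(\Q)$. For Theorem \ref{main} (2) we construct holomorphic forms on $X'$ which do not vanish on the boundary abelian varieties. For the classical domains they are derivatives of theta functions, as in the work of Shimura \cite{Sh}, Anderson \cite{An} and Weissauer \cite{We}. For $E_6$ they are derivatives of Kim's modular form \cite{Ki} on $E_7$ and of its analogue over totally real fields.

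Split points and modular curves are introduced in \S\ref{sec: boundary}. Theorems \ref{thm: Hecke} and \ref{main} (1) are proved in \S\ref{sec: Hecke}, Theorem \ref{thm: constant} in \S\ref{sec: positive}, and Theorem \ref{main} (2) in \S\ref{sec: nontube}.

\section{The boundary of modular varieties}\label{sec: boundary}

The facts recalled here without proof can be found in \cite[Chapter III]{AMRT} and \cite[\S 3]{BB}. The assumption on the rank of $\D$ is not used in this section.

\subsection{Toroidal compactifications}\label{ssec: recall}

We write $G=\mathrm{Res}_{k/\Q}\bG$, where $k$ is a totally real field of degree $d$ and $\bG$ is absolutely almost simple. Then $\D=\prod_v\D_v$, where $v$ runs over the real places of $k$. The group $G(\R)$ is connected and $G(\Q)$ is dense in it. We regard $\D$ and its boundary components as subsets of the compact dual $\check{\D}$.

Taking the stabilizer $N(F)$ identifies the rational boundary components $F\neq\D$ with the maximal parabolic $\Q$-subgroups of $G$. Their $G(\Q)$-orbits are represented by a chain $F_1,\dots,F_r$ in which each member is a rational boundary component of the preceding ones. In particular, the orbit of $F$ is determined by $\dim F$.

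Let $W(F)$ be the unipotent radical of $N(F)$. It acts trivially on $F$. Let $U(F)$ be its center, which we identify with its Lie algebra, and put $V(F)=W(F)/U(F)$. When $F$ is a point, $V(F)=0$ if and only if $\D$ is of tube type. The open set $\D(F)=U(F)_{\C}\cdot\D$ of $\check{\D}$ has holomorphic fibrations
\[
\D(F)\longrightarrow \D(F)'=\D(F)/U(F)_{\C}\longrightarrow F.
\]
The first is a principal $U(F)_{\C}$-bundle, and $\D$ meets each of its fibers in a translate of the tube domain over an open cone $C(F)\subset U(F)_{\R}$. The fiber $\D(F)'_z$ of the second over $z\in F$ is a complex affine space on which $V(F)_{\R}$ acts simply transitively. Its quotient by a lattice in $V(F)_{\Q}$ is an abelian variety, once an origin is chosen.

Put $U(F)_{\Z}=\Gamma\cap U(F)_{\Q}$. The fan chosen for $F$ defines a relative torus embedding of the torus bundle $\D(F)/U(F)_{\Z}\to\D(F)'$. Let $\Delta(F)$ be the union of the strata attached to the cones whose relative interior lies in $C(F)$. We have holomorphic maps
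\begin{equation}\label{eqn: chart}
\D(F)'\longleftarrow\Delta(F)\longrightarrow X.
\end{equation}
The right map is invariant under the stabilizer of $F$ in $\Gamma$, and its image is the part of $X$ over the cusp defined by $F$. The left map is locally trivial, and its fibers are connected, locally finite unions of complete toric varieties. The stratum of a cone of maximal dimension is a section of it.

\subsection{Modular curves}\label{ssec: curves}

A totally geodesic holomorphic embedding $f\colon\HH\to\D$ is equivariant for a unique homomorphism $\varphi\colon\SL\to G_{\R}$ compatible with the Cartan involutions, and it extends to $\proj^1\to\check{\D}$. We call $f$ a \emph{modular curve} if $\varphi$ is defined over $\Q$.

Let $F$ and $F'$ be the boundary components containing $f(\infty)$ and $f(0)$, and put
\[
w(t)=\varphi\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
u=d\varphi\begin{pmatrix}0&1\\0&0\end{pmatrix}.
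\]
We use the following facts from \cite[III, \S\S 3--4]{AMRT}. The groups $N(F)$ and $N(F')$ are the two opposite parabolic subgroups defined by $w$. The element $w(t)$ acts by $t$ on $V(F)$ and by $t^2$ on $U(F)$. The vector $u$ lies in $C(F)$, the point $f(0)$ lies in the fiber of $\D(F)\to F$ over $f(\infty)$, and
\begin{equation}\label{eqn: orbit}
f(\tau)=\exp(\tau u)f(0).
\end{equation}
Every boundary component $F$ arises from some $f$. If $f$ is a modular curve, then $F$ and $F'$ are rational.

Conversely, let $F,F'$ be rational boundary components which are \emph{opposite}, meaning that $L=N(F)\cap N(F')$ is a Levi subgroup of both stabilizers. Let $G_h$ be the derived group of the connected centralizer of $U(F)$ in $L$. This is a simply connected normal $\Q$-subgroup of $L$. The group $G_h(\R)$ is transitive on $F$ and on $F'$, which are its symmetric spaces, and $L(\R)^{\circ}$ is transitive on $C(F)$.

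\begin{lemma}\label{lem: join}
We have $F'\subset\D(F)$, and the projection $F'\to F$ is an isomorphism. Write $z\mapsto z'$ for its inverse. For every rational vector $u\in C(F)$, the map
\begin{equation}\label{eqn: product}
m\colon\HH\times F\to\D,\qquad m(\tau,z)=\exp(\tau u)z',
\end{equation}
is holomorphic, totally geodesic, and equivariant for a $\Q$-homomorphism $\SL\times G_h\to G$. For each $z\in F$, the map $m(\cdot,z)$ is a modular curve sending $0$ to $z'$ and $\infty$ to $z$.
\end{lemma}

\begin{proof}
Choose $f$ with $f(\infty)\in F$. The group $W(F)_{\R}$ is transitive on the real parabolic subgroups opposite to $N(F)$, so we may assume $f(0)\in F'$. After translating by $L(\R)^{\circ}$, we may also assume that the vector attached to $f$ is the given $u$.

Now $F'=G_h(\R)f(0)$ lies in $\D(F)$, maps onto $F$, and is fixed pointwise by $w(\R_{>0})$. Since $w$ has positive weights on $U(F)$ and $V(F)$, it has only one fixed point in each fiber of $\D(F)\to F$. Hence $F'\to F$ is bijective, and so is an isomorphism.

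The cocharacter $w$ is the only central cocharacter of $L$ with weights $1$ on $V(F)$ and $2$ on $U(F)$, so it is defined over $\Q$. The pair $(w,u)$ determines the $\mathfrak{sl}_2$-triple of $\varphi$. Therefore $\varphi$ is defined over $\Q$, and it commutes with $G_h$, which centralizes $w$ and $u$. By \eqref{eqn: orbit} we have $m(\tau,gf(\infty))=gf(\tau)$ for $g\in G_h(\R)$. This gives the equivariance and the last assertion. Finally, the Cartan involution at $f(i)$ preserves $\varphi(\SL)$ and inverts $w$. So it preserves $L_{\R}$ and each of its simple factors, hence $G_h$. Thus $m$ is totally geodesic.
\end{proof}

\subsection{Split points}

By Lemma \ref{lem: join}, each rational $F'$ opposite to $F$ gives a section of $\D(F)'\to F$.

\begin{definition}\label{def: split}
A point of $\D(F)'_z$ is \emph{split} if it lies on one of these sections. A point of $X$ is a \emph{split point over $z$} if it is the image under \eqref{eqn: chart} of a point of $\Delta(F)$ lying over a split point of $\D(F)'_z$.
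\end{definition}

Since $W(F)_{\Q}$ is transitive on the rational components opposite to $F$, the split points of $\D(F)'_z$ form one $V(F)_{\Q}$-orbit. For Picard modular varieties we recover the special boundary points of \cite{Ma2}.

\begin{lemma}\label{lem: limit}
Let $f$ be a modular curve. As $\tau\to i\infty$, the image of $f(\tau)$ in $X$ converges to a split point over $f(\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eqn: orbit}, the image of $f(\tau)$ in $\D(F)'$ is constant and equal to that of $f(0)\in F'$. In the toric fiber over this point, $f(\tau)$ converges to a point of the stratum whose cone contains $u$ in its relative interior. Since $u\in C(F)$, this stratum belongs to $\Delta(F)$.
\end{proof}

\section{Hecke orbits}\label{sec: Hecke}

\subsection{Proof of Theorem \ref{thm: Hecke}}

There are four steps. The first three generalize the argument of \cite[\S 2.2]{Ma2}.

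\begin{step}\label{step1}
It suffices to treat the case where $\Gamma$ is a neat congruence subgroup of $G(\Q)$ and $X$ is smooth. In that case $\CH(X)$ is torsion-free.
\end{step}

\begin{proof}
Choose a neat arithmetic subgroup of $G(\Q)$ mapping into $\Gamma$, and a subdivision of the fans which gives a smooth projective compactification for it \cite{AMRT}. This compactification maps to $X$. The induced maps on the spaces $\Delta(F)$ are surjective and lie over the identity of $\D(F)'$. So a split point over $z$ lifts to a split point over $z$, and we can push rational equivalences forward.

Every arithmetic subgroup of $G(\Q)$ is a congruence subgroup, for the following reasons (see \cite[\S 3.5 and Theorems 2, 3]{PR2}). Since $\bG$ is isotropic, the solution of the Kneser-Tits problem over number fields \cite{Gi} gives
\begin{equation}\label{eqn: KT}
\text{$G(\Q)$ has no proper noncentral normal subgroup.}
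\end{equation}
Since moreover the real rank of $G$ is at least $2$, the congruence kernel is central \cite{Ra}. It is therefore dual to the metaplectic kernel. The latter is trivial when some $\bG(k_v)$ with $v$ real is not topologically simply connected \cite{PR1}, and a noncompact simple group of Hermitian type has infinite fundamental group.

Finally, $\Gamma$ has finite abelianization by the normal subgroup theorem \cite{Margu}, and $\Gamma=\pi_1(Y)$ surjects onto $\pi_1(X)$. Hence $\mathrm{Alb}(X)=0$. By Roitman's theorem \cite{Ro}, the torsion of $\CH(X)$ injects into $\mathrm{Alb}(X)$.
\end{proof}

We keep these assumptions until the end of \S\ref{sec: positive}. The same reduction applies to Theorem \ref{thm: constant}.

\begin{step}\label{step2}
All split points over a given $z\in F$ have the same class. We denote it by $c(z)\in\CH(X)$.
\end{step}

\begin{proof}
Two points in one fiber of $\Delta(F)\to\D(F)'$ are joined by a finite chain of rational curves in that fiber. So it is enough to consider split points on the stratum of one cone of maximal dimension. This stratum is a copy of $\D(F)'$. It is preserved by $\Gamma\cap W(F)_{\Q}$, because $W(F)$ centralizes $U(F)$. We obtain a morphism
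\begin{equation}\label{eqn: A}
A_z=\D(F)'_z/(\Gamma\cap W(F)_{\Q})\longrightarrow X.
\end{equation}
If we take a split point as the origin of $A_z$, the split points become the torsion points. Let $a\in A_z$ have order $n$. For the Pontryagin product on $\CH(A_z)_{\Q}$ we have $[a]^{*n}=[0]$, while $[a]-[0]$ is nilpotent by \cite{Bl}. A unipotent element of finite order in a $\Q$-algebra is the identity, so $[a]-[0]$ is torsion. Its image in $\CH(X)$ vanishes by Step \ref{step1}.
\end{proof}

\begin{step}\label{step3}
For every modular curve $f$ we have $c(f(0))=c(f(\infty))$.
\end{step}

\begin{proof}
Since $\Gamma$ is a congruence subgroup, $\varphi^{-1}(\Gamma)$ contains the principal congruence subgroup of $\SL(\Z)$ of some level $l\geq 3$. Let $Y(l)\subset X(l)$ be the open and the complete modular curve of this level. The map $Y(l)\to Y$ is algebraic \cite{Bo} and extends to $X(l)\to X$. By Lemma \ref{lem: limit}, applied to $f(\tau)$ and to $f(-1/\tau)$, the cusps $\infty$ and $0$ go to split points over $f(\infty)$ and $f(0)$. Their difference is torsion by the Manin-Drinfeld theorem, hence zero by Step \ref{step1}.
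\end{proof}

\begin{step}\label{step4}
We have $c(gz)=c(z)$ for all $g\in G(\Q)$.
\end{step}

\begin{proof}
Fix a $G(\Q)$-orbit $\mathcal{O}$ of rational boundary components. Let $F,F_1\in\mathcal{O}$ and $z\in F_1$. Being opposite to a given parabolic subgroup is a nonempty Zariski open condition on the appropriate flag variety, and $G(\Q)$ is Zariski dense in $G$. Hence some rational $F'$ is opposite to both $F$ and $F_1$. By Lemma \ref{lem: join}, a chain of two modular curves leads from $z$ through a point of $F'$ to a point $z_0\in F$.

Let $g\in W(F)_{\Q}$. The translate of this chain by $g$ is again a chain of modular curves, and it leads from $gz$ to $gz_0=z_0$. Step \ref{step3} gives
\[
c(gz)=c(z_0)=c(z).
\]
Thus the function $c$ on the union of the members of $\mathcal{O}$ is invariant under $W(F)_{\Q}$ for every $F\in\mathcal{O}$. These groups generate a noncentral normal subgroup of $G(\Q)$, which is $G(\Q)$ by \eqref{eqn: KT}. This proves Theorem \ref{thm: Hecke}.
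\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}

Let $\D$ be of tube type and let $F$ be a $0$-dimensional rational boundary component. Then $\D(F)'$ is a point, so every point of $X$ over this cusp is split. All such $F$ lie in one $G(\Q)$-orbit, and Theorem \ref{thm: Hecke} applies. \qed

\section{Cusps of positive dimension}\label{sec: positive}

We fix opposite rational boundary components $F,F'$ and use the notation of Lemma \ref{lem: join}.

\subsection{Subdomains with constant class}

Let $H$ be a simply connected semisimple $\Q$-group with Hermitian symmetric domain $\D_H$. Suppose that we have a $\Q$-homomorphism $H\to G_h$ and an equivariant holomorphic embedding $\D_H\subset F$.

\begin{proposition}\label{prop: constant}
The function $c$ is constant on $\D_H$ in each of the following cases:
\begin{enumerate}
\item $\dim\D_H=1$;
\item $\D_H/\Gamma_1$ is unirational for some arithmetic subgroup $\Gamma_1<H(\Q)$.
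\end{enumerate}
\end{proposition}

In (2), the group $\Gamma_1$ need not map into $\Gamma$. This is why the result holds at every level.

\begin{proof}
Let $\Gamma_H<H(\Q)$ be a neat arithmetic subgroup mapping into $\Gamma$, and contained in $\Gamma_1$ in case (2). Put $Z=\D_H/\Gamma_H$. For a suitable $l$, the map \eqref{eqn: product} induces a map $Y(l)\times Z\to Y$, which is algebraic by \cite{Bo}. The formula for $m$ shows that it extends holomorphically, hence regularly, across $\{\infty\}\times Z$ as a map to $X$. By Lemma \ref{lem: limit} we obtain a morphism
\[
\iota\colon Z\to X\qquad\text{with}\quad [\iota(z)]=c(z).
\]
Let $\bar Z$ be a smooth projective compactification of $Z$ to which $\iota$ extends.

(1) For $g\in H(\Q)$, let $\bar Z_g$ be the complete curve attached to $\Gamma_H\cap g^{-1}\Gamma_Hg$, and let $\alpha_g,\beta_g\colon\bar Z_g\to\bar Z$ be induced by $z\mapsto z$ and $z\mapsto gz$. By Theorem \ref{thm: Hecke}, the map $\iota_*\colon \mathrm{Jac}(\bar Z)\to\CH(X)$ kills the image of
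\[
\alpha_{g*}-\beta_{g*}\colon \mathrm{Jac}(\bar Z_g)\to \mathrm{Jac}(\bar Z).
\]
Let $A$ be the abelian subvariety generated by all these images. A holomorphic $1$-form on $\mathrm{Jac}(\bar Z)/A$ gives a form $\omega$ on $\bar Z$ with $\alpha_g^*\omega=\beta_g^*\omega$ for all $g$. Its pullback to $\D_H\simeq\HH$ is invariant under $H(\Q)$, hence under $H(\R)$, and is therefore zero. So $A=\mathrm{Jac}(\bar Z)$, and all points of $\iota(\bar Z)$ have the same class.

(2) Let $\bar Z_1$ be a smooth projective model of $\D_H/\Gamma_1$. After blowing up $\bar Z$, we have a generically finite morphism $q\colon\bar Z\to\bar Z_1$. By Theorem \ref{thm: Hecke},
\[
\iota_*q^*[q(z)]=\deg(q)\,c(z)
\]
for $z$ in a dense Zariski open subset of $Z$. The left side is independent of $z$, because $\CH(\bar Z_1)=\Z$. As $\CH(X)$ is torsion-free, $c$ is constant on this open subset. Every point of $\bar Z$ is rationally equivalent to a $0$-cycle of degree one supported there, so $c$ is constant everywhere.
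\end{proof}

Next we compare cusps of different dimensions.

\begin{proposition}\label{prop: degenerate}
Let $f_1\colon\HH\to F$ be a modular curve for the group $G_h$. Then $c(f_1(\tau))=c(f_1(\infty))$ for all $\tau\in\HH$.
\end{proposition}

\begin{proof}
The map $\HH^2\to\D$, $(\tau,\tau_1)\mapsto m(\tau,f_1(\tau_1))$, is holomorphic, totally geodesic, and equivariant for a $\Q$-homomorphism $\SL\times\SL\to G$. Its extension $\proj^1\times\proj^1\to\check{\D}$ sends $(\infty,\tau_1)$ to $f_1(\tau_1)$. Hence its restriction to the diagonal is a modular curve sending $\infty$ to $f_1(\infty)$.

For a suitable $l$ we get a rational map $X(l)\times X(l)\dashrightarrow X$. Let $P$ and $Q$ be its limits at $(\infty,\infty)$ along the diagonal and along $\{\infty\}\times X(l)$ respectively. Then $[P]=c(f_1(\infty))$ by Lemma \ref{lem: limit}, and $[Q]=c(f_1(\tau))$ for all $\tau$ by the proof of Proposition \ref{prop: constant} (1). Resolve the rational map by blowing up points. The fiber over $(\infty,\infty)$ is a point or a tree of rational curves, and its image contains $P$ and $Q$. Thus $[P]=[Q]$.
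\end{proof}

\subsection{Proof of Theorem \ref{thm: constant}}

We start with (3). Let $\dim F>0$. By \S\ref{ssec: recall}, $F$ has a $0$-dimensional rational boundary component. Lemma \ref{lem: join}, applied to the noncompact $\Q$-factors of $G_h$, gives a modular curve in $F$ ending there. By Proposition \ref{prop: degenerate}, the set $\{z\in F\mid c(z)=c_X\}$ is nonempty. It is stable under $G_h(\Q)$, so it is dense in $F$. The split points are dense in each $\D(F)'_z$, and $\Delta(F)\to\D(F)'$ is locally trivial. This proves (3).

For (1), Proposition \ref{prop: constant} (1) shows that $c$ is constant on each $F$ of dimension $1$. By Theorem \ref{thm: Hecke}, the constant is the same for all of them. If there is also a $0$-dimensional cusp, the constant is $c_X$ by the preceding paragraph.

For (2), $F$ is a Siegel space $\HH_h$ and $G_h=\mathrm{Sp}_{2h}$. We may assume $h>0$. Decompose the polarized rational Hodge structure given by $z\in F$ into an orthogonal sum of simple ones, of dimensions $2h_i$ with $h_i\leq5$. Then $z$ lies in the subdomain $\D_H=\prod_i\HH_{h_i}$ of a $\Q$-subgroup $H=\prod_i\mathrm{Sp}_{2h_i}$. The varieties $\HH_{h_i}/\mathrm{Sp}_{2h_i}(\Z)$ are unirational. This is classical for $h_i\leq3$, and is proved in \cite{Cl} for $h_i=4$ and in \cite{Do} for $h_i=5$. So $c$ is constant on $\D_H$ by Proposition \ref{prop: constant} (2). The scalar matrices form a modular curve in $\D_H$ ending at a $0$-dimensional component, and the constant is $c_X$ by Proposition \ref{prop: degenerate}. \qed

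\begin{remark}\label{rmk: open}
We do not know whether $c$ is constant on every $F$. By Theorem \ref{thm: Hecke}, it would suffice that the $0$-cycles of degree zero on a smooth compactification of the cusp have no Hecke coinvariants modulo rational equivalence. Since $F$ carries no invariant holomorphic form of positive degree, the generalized Bloch conjecture predicts this.
\end{remark}

\section{Domains which are not of tube type}\label{sec: nontube}

In this section $\D$ is not of tube type, and $p$ is a $0$-dimensional rational boundary component. We write $U=U(p)$. The group $V(p)\neq0$ is a restriction of scalars from $k$, so no factor $\D_v$ is of tube type. By the classification (\cite{Ti}, \cite{Sa}), we are in one of the following cases. In each we define an integer $e$.
\begin{itemize}
\item[(A)] $\bG$ is the special unitary group of a skew-Hermitian space $M$ over a division algebra $B$ with positive involution, of degree $\delta$ over its center, a CM extension $K$ of $k$. Each $\D_v$ is of type $I_{a,b}$ with $a>b$. We put $e=b\delta$.
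\item[(D)] $\bG$ is the spin group of a skew-Hermitian space $M$ of odd dimension $n\geq5$ over a totally definite quaternion algebra $B$ over $k$. Each $\D_v$ is of type $II_n$. We put $e=n-1$.
\item[(E)] Each $\bG(k_v)$ is of type $E_{6(-14)}$. We put $e=8$.
\end{itemize}
In (A) and (D), $N(p)$ is the stabilizer of an isotropic $B$-subspace $I$, and
\begin{equation}\label{eqn: Witt}
M=(I\oplus I')\perp M_0,
\end{equation}
where $I'$ is isotropic and $M_0\neq0$ is definite at all real places. In (A) this gives $b=\delta\dim_BI$ and $a-b=\delta\dim_BM_0\geq\delta$, independently of $v$.

If a section $\theta$ of a $G(\R)$-equivariant bundle is invariant under a lattice in $U_{\R}$, we write $\theta^U$ for its average over the compact quotient of $U_{\R}$ by this lattice.

\begin{proposition}\label{prop: form}
There is a holomorphic form $\omega$ of degree $de$ on $\D$ which is invariant under an arithmetic subgroup of $G(\Q)$ and satisfies $\omega^U\neq0$.
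\end{proposition}

We deduce the theorem from this in \S\ref{ssec: deduce}, and construct $\omega$ in \S\S\ref{ssec: derivative}--\ref{ssec: E6}.

\subsection{Proof of Theorem \ref{main} (2)}\label{ssec: deduce}

We may assume that $\Gamma<G(\Q)$ is neat. Choose finitely many $g_i\in G(\Q)$ such that the $g_ip$ represent all $0$-dimensional cusps for $\Gamma$. Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$ fixing the translates of $\omega$ by the $g_i$. It then fixes the translates by all $\gamma g_i$ with $\gamma\in\Gamma$. It therefore suffices to treat the cusp $p$, for a neat group fixing $\omega$ and a smooth projective toroidal compactification $X'$.

We first extend $\omega$ to $X'$. By Flenner's theorem \cite{Fl}, a holomorphic form of degree $r$ on the smooth locus of a normal variety extends to a resolution if the singular locus has codimension $\geq r+2$. In the three cases, the boundary of the Baily-Borel compactification has codimension at least
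\[
d\delta(a+b-\delta),\qquad d(2n-3),\qquad 11d.
\]
These numbers exceed $de$ by $d\delta(a-\delta)$, $d(n-2)$ and $3d$ respectively. The first difference is at least $db$, the rank of $\D$, so all three are at least $2$. Hence $\omega$ is a holomorphic form on $X'$.

Next we restrict $\omega$ to the boundary (compare \cite{Ma3} for the Siegel case). Trivialize the bundle $\D(p)\simeq U_{\C}\times\D(p)'$, and choose a cone of maximal dimension. Its generators form a basis of $U_{\Z}$. Let $\zeta_i$ be the corresponding coordinates on $U_{\C}$, and put $q_i=\exp(2\pi\sqrt{-1}\zeta_i)$. The stratum of the cone is $\{q=0\}$. Near it we write
\[
\omega=\sum_{\Lambda}d\zeta_{\Lambda}\wedge\omega_{\Lambda}(q),
\]
where $\Lambda$ runs over sets of indices and $\omega_\Lambda(q)$ involves only differentials from $\D(p)'$. Since $\omega$ is regular and $d\zeta_i$ is a multiple of $dq_i/q_i$, each $\omega_\Lambda(q)$ is holomorphic in $q$, and $\omega_\Lambda(0)=0$ for $\Lambda\neq\emptyset$. Averaging over $U$ extracts the constant term in $q$. Therefore $\omega_{\emptyset}(0)=\omega^U\neq0$. This says that $\omega$ has nonzero pullback under the morphism $A_p\to X'$ of \eqref{eqn: A}.

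Suppose that all points in the image of $A_p$ were rationally equivalent to cycles supported on a fixed curve in $X'$. By the generalized Mumford theorem \cite[\S 10.2]{Vo}, every holomorphic form of degree $\geq2$ on $X'$ would then pull back to zero on $A_p$. Since $de\geq2$, this is a contradiction. \qed

\subsection{Normal derivatives}\label{ssec: derivative}

Let $T=\prod_vT_v$ be a product of circle groups, one for each real place. Suppose that $G(\R)\times T$ acts on a complex manifold $\Dt$ and on a holomorphic line bundle $\LL$ over it, and that the fixed locus of $T$ is $\D$. Suppose also that the conormal bundle of $\D$ is
\[
\bigoplus_v(\N_v^+\oplus\N_v^-),
\]
where $(t_v)_v\in T$ acts on $\N_v^{\pm}$ by $t_v^{\pm1}$. We twist the action on $\LL$ by a character so that $T$ acts trivially on $\LL|_{\D}$.

Let $\theta\in H^0(\Dt,\LL)$ and $j\geq0$, and let $\theta_j$ be the component of $\theta$ of weight $(j,\dots,j)$ under $T$. Near a point of $\D$, expand $\theta_j$ in coordinates which linearize $T$, using a $T$-invariant frame of $\LL$. In each monomial and for each $v$, the degree in the variables from $\N_v^+$ exceeds the degree in those from $\N_v^-$ by $j$. So $\theta_j$ vanishes to order at least $dj$ along $\D$, and its term of order $dj$ is a section
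\[
\partial_j\theta\quad\text{of}\quad \mathcal{V}_j=\LL|_{\D}\otimes\bigotimes_v\Sym^j\N_v^+.
\]
The operator $\partial_j$ is $G(\R)$-equivariant, and continuous for locally uniform convergence.

\begin{lemma}\label{lem: criterion}
Let $S\subset\Dt$ be a $T$-stable Stein submanifold through a point $o\in\D$. Let $\Theta$ be a set of sections of $\LL$, each invariant under some arithmetic subgroup of $G(\Q)$. Assume the following.
\begin{itemize}
\item[(a)] A homogeneous quotient $\F$ of $\mathcal{V}_j$ is isomorphic to a homogeneous subbundle of $\Omega^{de}_{\D}$.
\item[(b)] The subspace $\F_o^{\vee}$ of $\mathcal{V}_{j,o}^{\vee}$ contains a nonzero vector $\eta$ which lies in $\LL_o^{\vee}\otimes\Sym^{dj}(T_oS)$.
\item[(c)] The sections $\theta^U|_S$ for $\theta\in\Theta$ span a dense subspace of $H^0(S,\LL)$.
\end{itemize}
Then Proposition \ref{prop: form} holds.
\end{lemma}

\begin{proof}
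By (b), the number $\langle\partial_j\theta(o),\eta\rangle$ is a fixed nontrivial linear combination of Taylor coefficients of $\theta|_S$ at $o$. Since $S$ is Stein, this combination is a nonzero continuous functional on $H^0(S,\LL)$. By (c), it is nonzero on $\theta^U|_S$ for some $\theta\in\Theta$. Let $\omega$ be the image of $\partial_j\theta$ in $\F\subset\Omega^{de}_{\D}$. Then $\omega^U$ is the image of $\partial_j(\theta^U)$, and it does not vanish at $o$ because $\eta\in\F_o^{\vee}$.
\end{proof}

Below, $\F$ and $\eta$ are tensor products over the real places, and we use the inclusion $\bigotimes_v\Omega^e_{\D_v}\subset\Omega^{de}_{\D}$. So (a) and (b) can be checked at one place $v$ at a time. All bundles on $\D$ that occur are attached to representations of the compact isotropy group of $o$, and it suffices to compare these representations.

\subsection{The classical cases}\label{ssec: classical}

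In (A) and (D), the trace to $\Q$ of the skew-Hermitian form is a symplectic form on $M$, and $\D$ is the space of positive complex structures $J$ on $M_{\R}$ commuting with $B$. We multiply the form by an element of $k$ with suitable signs, so that the embedding of $\D$ in the Siegel space $\HH_g$ of $M$ is holomorphic on every factor.

Let $\Dt\simeq\D\times\C^g$ be the total space of the holomorphic vector bundle with fiber $(M_{\R},J)$ over $J$. The conormal bundle of its zero section is the Hodge bundle. Let $T_v$ be the unit circle of $K\otimes_kk_v$ in (A), and of a subfield $\C\subset B\otimes_kk_v$ in (D). For a suitable orientation of $T_v$, the standard description of these domains gives
\[
\begin{array}{lll}
\text{(A)}&\N_v^{\pm}=\E_{\pm}\otimes\C^{\delta},\quad&\Omega^1_{\D_v}=\E_+\otimes\E_-,\\[2pt]
\text{(D)}&\N_v^{\pm}=\E,&\Omega^1_{\D_v}=\wedge^2\E.
\end{array}
\]
Here $\E_+,\E_-,\E$ are the tautological bundles of ranks $a,b,n$, and $\det\E_+\simeq\det\E_-$.

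Let $\LL$ be the line bundle defined by the automorphy factor
\[
\det(CZ+D)^{1/2}\exp\bigl(\pi i\,{}^ty(CZ+D)^{-1}Cy\bigr),\qquad (Z,y)\in\D\times\C^g,
\]
where $(C,D)$ is the lower block row of a symplectic matrix. The determinant of $\N_v^+\oplus\N_v^-$ is the square of the homogeneous bundle $\LL_v=(\det\E_-)^{\delta}$ in (A), and of $\LL_v=\det\E$ in (D). Hence the metaplectic cover splits over $G(\R)$, and $\LL|_{\D}=\bigotimes_v\LL_v$. A double cover of $T$ also acts on $\LL$. After the twist in \S\ref{ssec: derivative}, this action descends to $T$.

Choose a complex structure $o\in\D$ preserving the orthogonal decomposition \eqref{eqn: Witt}, and let $S$ be the subspace $M_{0,\R}$ of the fiber of $\Dt$ over $o$.

\emph{Conditions (a) and (b).} In (A) take $j=b\delta$. Let $\mathbb{S}$ be the Schur functor of the partition with $\delta$ parts equal to $b$. The Cauchy formulas give direct summands
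\[
\mathbb{S}\E_+\subset\Sym^{j}(\E_+\otimes\C^{\delta}),\qquad
\mathbb{S}\E_+\otimes(\det\E_-)^{\delta}\subset\wedge^{j}(\E_+\otimes\E_-).
\]
Thus (a) holds with $\F_v=\LL_v\otimes\mathbb{S}\E_+$. The $v$-part of $T_oS$ is a subspace $\C^{a-b}\otimes\C^{\delta}$ of $\E_{+,o}^{\vee}\otimes\C^\delta$. Since $a-b\geq\delta$, its symmetric algebra contains a $\delta\times\delta$ minor. The $b$-th power of this minor lies in $\mathbb{S}\E_{+,o}^{\vee}$, which gives (b).

In (D) take $j=n-2$. For a basis $x_1,\dots,x_n$ of $\E_o$, the exterior product of the vectors $x_1\wedge x_i$ with $i\geq2$ is a highest weight vector in $\wedge^{n-1}(\wedge^2\E_o)$, of weight $(n-1,1,\dots,1)$. Thus (a) holds with $\F_v=\det\E\otimes\Sym^{n-2}\E$, that is, with $\F=\mathcal{V}_j$. The space $T_oS$ meets $(\N^+_{v,o})^{\vee}$ in a line, which gives (b).

\emph{Condition (c).} Take a rational symplectic basis adapted to \eqref{eqn: Witt}, and write $g=g_1+g_0$ and $y=(y_1,y_0)$ accordingly. Let $\Theta$ consist of the series
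\[
\theta(Z,y)=\sum_{x\in\Z^{g_1}\times(\mu+l\Z^{g_0})}\exp(\pi i\,{}^txZx+2\pi i\,{}^txy),
\qquad \mu\in\Q^{g_0},\quad l\geq1.
\]
They are finite combinations of theta functions with rational characteristics. By the theta transformation formula \cite{Ig}, each is a section of $\LL$ invariant under an arithmetic subgroup.

The group $U_{\R}$ acts by translations of the upper left block of $Z$, and the vectors of $C(p)$ act by positive-definite matrices. Hence $\theta^U$ is the sum of the terms with $x_1=0$. As $l\to\infty$, its restriction to $S=\{Z=o,\ y_1=0\}$ converges locally uniformly to a nonzero multiple of $\exp(2\pi i\,{}^t\mu y_0)$. These exponentials span a dense space of entire functions. This proves (c), and hence Proposition \ref{prop: form} in (A) and (D).

\subsection{The exceptional case}\label{ssec: E6}

In (E), the group $\bG$ is of outer type at every real place. So the quadratic extension $K/k$ over which it becomes inner is a CM field.

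Let $\widetilde{\bG}$ be the base change to $k$ of Baily's simply connected group of type $E_7$ \cite{Ba}. It has $k$-rank $3$ and is split at all finite places. Its domain $\Dt$ is a product of $d$ copies of the tube domain of $3\times3$ Hermitian matrices over the Cayley algebra. The diagonal matrices are the domain of a subgroup $\SL^3\subset\widetilde{\bG}$.

Let $\bT\subset\SL$ be the norm one torus of $K/k$, embedded in $\SL^3$ by $t\mapsto(t,t,t^{-1})$. The circle $T_v=\bT(k_v)/\{\pm1\}$ fixes a scalar matrix in $\Dt_v$. Its weights on the matrix entries of the tangent space there are
\begin{equation}\label{eqn: weights}
\begin{pmatrix}1&1&0\\1&1&0\\0&0&-1\end{pmatrix}.
\end{equation}
The weights $1,0,-1$ thus have multiplicities $10,16,1$.

\begin{lemma}
The derived group $\bG'$ of the centralizer of $\bT$ in $\widetilde{\bG}$ is isomorphic to $\bG$ over $k$.
\end{lemma}

\begin{proof}
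Over $K$, the Cayley algebra and $\widetilde{\bG}$ are split, and $\bT$ is conjugate to the central torus of the Siegel Levi subgroup. So $\bG'$ is simply connected of type $E_6$ and splits over $K$. Its symmetric space at $v$ is the fixed locus of $T_v$, a Hermitian domain of dimension $16$. Hence $\bG'(k_v)$ is of type $E_{6(-14)}$. It follows that $\bG$ and $\bG'$ are inner forms of the same quasi-split group $\bG_0$. By the Hasse principle for adjoint groups \cite[Theorem 6.22]{PlR}, it suffices to compare their classes in $H^1(k_v,\bG_0^{ad})$ at all places $v$.

At a real place this set has three elements, which give three nonisomorphic groups. So the classes agree. At a finite place which does not split in $K$, the set is trivial. At a finite place which splits in $K$, a nontrivial class gives a group with anisotropic kernel of type $A_2\times A_2$ \cite{Ti}. This is impossible for $\bG'$, which splits over $K$. It is also impossible for $\bG$, since the Levi subgroup of $N(p)$ has type $D_4$.
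\end{proof}

We identify $\bG$ with $\bG'$, and $\D$ with the fixed locus of $T=\prod_vT_v$. We conjugate the complex structure of some factors $\Dt_v$ if necessary, so that the inclusion is holomorphic. We orient $T_v$ so that $\N_v^+$ has rank $10$. Let $\LL$ be the bundle of modular forms of parallel weight $4$ on $\Dt$, in the normalization where the canonical bundle has weight $18$.

The next lemma is due to Kim \cite{Ki} for $k=\Q$; see also \cite{HS}. We include a proof for general $k$, by the standard computation of a constant term.

\begin{lemma}\label{lem: Kim}
There is a holomorphic section of $\LL$, invariant under an arithmetic subgroup of $\widetilde{\bG}(k)$, whose Fourier expansion at some $0$-dimensional cusp has nonzero constant term.
\end{lemma}

\begin{proof}
The relative root system is $C_3$. The long roots $\pm2\epsilon_i$ have multiplicity $1$ and the short roots have multiplicity $8$, so $\rho=(17,9,1)$. Let $\nu=\epsilon_1+\epsilon_2+\epsilon_3$, a character of the Siegel parabolic subgroup. In the unnormalized induction of $|\nu|^s$, take the standard section $\phi_s$ which is spherical at the finite places and of weight $4$ at the real places. Then $\phi_4$ corresponds to the constant function on the tube domain, so it is killed by the Cauchy-Riemann operators.

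Let $E(s)$ be the Eisenstein series of $\phi_s$, and put
\[
\lambda=s\nu-\rho=(s-17,\,s-9,\,s-1).
\]
The constant term of $E(s)$ along the minimal parabolic subgroup is the sum of $\phi_s$ and seven other terms. Each of the seven is a standard section times a product of rank one factors $m_\alpha$. The product is over a set of roots $\alpha=\epsilon_i+\epsilon_j$ with $i\leq j$, and this set contains the simple root $2\epsilon_3$.

Let $\xi$ be the completed zeta function of $k$, and put
\[
x=\frac{\lambda_i+\lambda_j}{2},\qquad r(x)=\frac{(x-1)(x-3)}{(x+1)(x+3)}.
\]
Up to nonzero constants,
\[
m_\alpha=r(x)^d\frac{\xi(x)}{\xi(x+1)}\quad(i=j),\qquad
m_\alpha=r(x)^d\frac{\xi(x)\xi(x-3)}{\xi(x+1)\xi(x+4)}\quad(i<j).
\]
The first is the factor for $\SL$ in weight $\pm4$. The second is the spherical factor for $\mathrm{Spin}(9,1)$. Indeed, the Gindikin-Karpelevich formula for $D_5$ with parameter $(x,3,2,1,0)$ gives its Euler factors, and the real integral is a multiple of $\Gamma(x)/\Gamma(x+4)$, which differs from the gamma factors of the displayed quotient by a constant times $r(x)$.

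At $s=4$ the values of $x$ are as follows.
\[
\begin{array}{c|cccccc}
\alpha&2\epsilon_3&\epsilon_2+\epsilon_3&2\epsilon_2&\epsilon_1+\epsilon_3&\epsilon_1+\epsilon_2&2\epsilon_1\\ \hline
x&3&-1&-5&-5&-9&-13
\end{array}
\]
The function $\xi$ has simple poles at $0$ and $1$, and is finite and nonzero at the other integers. So the first factor has a zero of order $d$, the second has a pole of order $d-1$, and the others are regular. All seven terms therefore vanish at $s=4$.

The series $E(s)$ has cuspidal support on the minimal parabolic subgroup. Hence its Laurent coefficients, and their derivatives under the Lie algebra, are determined by their constant terms along that subgroup \cite[I.3 and IV.1]{MW}. It follows that $E(s)$ is regular at $s=4$, that $E(4)$ has constant term $\phi_4$, and that $E(4)$ is killed by the Cauchy-Riemann operators.
\end{proof}

Choose a modular curve $f$ in $\D$ with $f(\infty)=p$, and put $o=f(i)$. It is also a modular curve in $\Dt$, where it joins two opposite rational boundary components $\widetilde F\ni p$ and $\widetilde F'$. Let
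\[
S=\exp(iu)\widetilde F'\simeq\widetilde F
\]
be the slice through $o$ given by Lemma \ref{lem: join}. It is $T$-stable, because $T$ commutes with $\varphi$. We verify the conditions of Lemma \ref{lem: criterion} with $j=4$.

\emph{Condition (a).} The isotropy group of $o$ in $\bG(k_v)$ is $\mathrm{Spin}(10)\cdot\mathrm{U}(1)$. Its semisimple part acts on $\N_v^+$ by the vector representation, and on $\Omega^1_{\D_v}$ by a half-spin representation. Let $\F_v$ be the tensor product of the $v$-factor $\LL_v$ of $\LL|_{\D}$ with the irreducible quotient of $\Sym^4\N_v^+$ of highest weight $(4,0,0,0,0)$. This highest weight also occurs in $\Omega^8_{\D_v}$: take the exterior product of the eight weight vectors with first coordinate $1/2$.

It remains to compare the actions of the center. Let $h$ and $\tilde h$ be the central elements of the complexified isotropy algebras which act by $1$ on $T_o\D_v$ and on $T_o\Dt_v$ respectively. The weight space of $T_v$ in $\mathfrak{e}_7$ which contains the $10$-dimensional tangent piece is an irreducible $27$-dimensional representation of $\mathfrak{e}_6$. By \eqref{eqn: weights}, the trace of $\tilde h$ on it is $10-1=9$, while the trace of $h$ is $0$. Since $\tilde h-h$ commutes with $\mathfrak{e}_6$, it acts there by $1/3$, and on the dual weight space by $-1/3$. Hence $h$ acts on the tangent pieces of dimensions $10,16,1$ by $2/3$, $1$, $4/3$, with total trace $24$. It therefore acts on $\F_v^{\vee}$ by
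\[
\frac{4}{18}\cdot24+4\cdot\frac23=8,
\]
as it does on $\wedge^8T_o\D_v$. Thus $\F_v$ embeds in $\Omega^8_{\D_v}$.

\emph{Condition (b).} Since $p$ is a $0$-dimensional component and $\D_v$ has rank $2$, the $v$-component of $f$ is the diagonal of the bidisc attached to two strongly orthogonal noncompact roots $\gamma_1,\gamma_2$ of $E_6$. We view them as roots of $E_7$, and complete them to a strongly orthogonal triple $\gamma_1,\gamma_2,\gamma_3$ of roots in $T_o\Dt_v$. Then the $v$-factor of $S$ is the disc tangent to the root space of $\gamma_3$. In particular $S\simeq\HH^d$.

The sum of such a triple is the character by which the isotropy group scales the cubic norm, so it does not depend on the triple. By the diagonal of \eqref{eqn: weights}, it has weight $1$ on $T_v$. The roots $\gamma_1,\gamma_2$ have weight $0$, so the root space of $\gamma_3$ lies in the $10$-dimensional piece. A weight vector in the vector representation of $\mathrm{Spin}(10)$ is isotropic. Hence its fourth power lies in the component of highest weight $(4,0,0,0,0)$, which gives (b).

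\emph{Condition (c).} Let $\Theta$ be the set of $\widetilde{\bG}(k)$-translates of the form in Lemma \ref{lem: Kim}. The group $U$ has weight $2$ under $w$, so $U\subset U(\widetilde F)$. Moreover $U$ contains the vector $u\in C(\widetilde F)$. By the Koecher principle, the Fourier-Jacobi expansion of $\theta\in\Theta$ along $\widetilde F$ is supported in the closed dual cone of $C(\widetilde F)$, and every nonzero element of that cone is positive on $u$. So $\theta^U$ is the constant term of this expansion. In other words, $\theta^U|_S$ is the image of $\theta$ under the Siegel operator to $\widetilde F$.

This image is nonzero for some $\theta\in\Theta$, since we can move the cusp of Lemma \ref{lem: Kim} into the closure of $\widetilde F$. The closed span of the $\theta^U|_S$ is stable under $\SL(k)$, hence under $\SL(\R)^d$. On the other hand, the holomorphic sections of weight $(4,\dots,4)$ on the polydisc $S$ form a topologically irreducible representation of $\SL(\R)^d$. Indeed, a nonzero closed invariant subspace contains a monomial by averaging over rotations, and then all monomials by the raising and lowering operators. This proves (c).

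Proposition \ref{prop: form} now follows in case (E), and the proof of Theorem \ref{main} is complete. \qed

\end{document}
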